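\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\cT{{\mathcal{T}}}

\begin{document}

\begin{frontmatter}

\title{A counting proof of Tokunaga and Horton self-similarity\\
for symmetric Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Horton law describes how the number of branches in a tree decays with their order, and the Tokunaga law describes how branches of different orders join. Zaliapin and Kovchegov showed that the level set tree of a symmetric homogeneous Markov chain obeys both laws, with Horton ratio $4$ and Tokunaga parameters $(a,c)=(1,2)$. This note gives a short self-contained proof of their theorem. At any fixed time, the subtrees seen to the left and to the right have independent, identically distributed orders. The fact that a binary tree has one more leaf than it has branch points forces the common distribution to be geometric, and all the Horton and Tokunaga constants are read off from it.
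\end{abstract}

\end{frontmatter}

\section{Introduction and motivation}
\label{intro}

Branching patterns as different as river networks, leaf veins and growing clusters share two statistical regularities \cite{Horton45,Strahler,Tok78,NTG97}. Once the branches are ranked by order, their numbers decrease geometrically; this is the {\it Horton law}. The mean number of order-$i$ tributaries of an order-$j$ branch grows geometrically with $j-i$; this is the {\it Tokunaga law}. The classical model with both properties is the random network of Shreve \cite{Shreve67}, or equivalently the critical binary Galton-Watson tree, whose self-similarity was analyzed by Burd {\it et al.} \cite{BWW00}.

Zaliapin and Kovchegov \cite[Theorem~4]{ZK12} found the same laws, with the same constants, in the level set tree of every symmetric homogeneous Markov chain. Their proof shows that the local minima of such a chain form another symmetric chain, a fact also exploited by Kundu {\it et al.} \cite{KMS24}. It then classifies side branches by comparing each minimum with nearby minima of all higher orders, and evaluates the resulting probabilities by an induction based on exchangeability and Wald's identity. Later, Kovchegov and Zaliapin \cite[Sect.~7]{KZ20} proved, by splitting an excursion into a left and a right part, that its combinatorial tree is critical binary Galton-Watson. This opens a second route to the Tokunaga coefficients, through the results of \cite{BWW00}.

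This study obtains the theorem of \cite{ZK12} by counting. We label each time by the orders $(L,R)$ of the two subtrees that grow from it, one in the past and one in the future. These orders are independent and have a common distribution. Branches of order $r$ correspond to the labels $L=R=r-1$, and there is one more of these than there are labels with $L,R\ge r$. Hence
\[{\sf P}(R=r-1)^2={\sf P}(R\ge r)^2,\]
so that ${\sf P}(R\ge r)=2^{-r}$, and both laws follow. The argument needs neither the transition law of the local minima nor the distribution of the tree, and it treats all orders at once.

Several ingredients are borrowed. We work with the Cartesian tree of Vuillemin \cite{Vui80}. Describing a large tree by the subtree at a typical vertex is the fringe approach of Aldous \cite{Ald91}, and the geometric law of the order of a typical link in the random network goes back to Shreve \cite{Shreve67}. Independence of left and right excursions is also the theme of \cite[Sect.~7]{KZ20}. The link between orders and iterated local minima, and the renewal property of these minima, are due to \cite{ZK12}. We need these last two facts only for the statement about individual branches, and we prove them here.

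Sections~\ref{trees} and~\ref{SS} define the trees and their branch statistics. The theorem is stated in Sect.~\ref{main} and proved in Sect.~\ref{proofs}. Section~\ref{discussion} comments on the method.

\section{Trees on time series}
\label{trees}

Consider a time series $X_1,\dots,X_N$ with distinct values, interpolated linearly. Its {\it level set tree} records how the components of $\{X\ge\alpha\}$ appear and merge as $\alpha$ decreases. The leaves are the local maxima, including those at the boundary, and the branch points are the interior local minima.

It is convenient to make every time a vertex. For $t\in\{1,\dots,N\}$, let $A_t$ be the longest interval of times ending at $t-1$ on which $X>X_t$, and let $B_t$ be the longest such interval starting at $t+1$. Either may be empty. The children of $t$ are the positions of the minima of $X$ on $A_t$ and on $B_t$, when these are nonempty. This defines the {\it Cartesian tree}, rooted at the global minimum. The left and right subtrees of $t$ are the Cartesian trees of $X$ on $A_t$ and on $B_t$.

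The times in the component of $\{X\ge X_t\}$ that contains $t$ are $A_t\cup\{t\}\cup B_t$. At level $X_t$ this component is born, continues one higher component, or joins two, according as $t$ has $0$, $1$ or $2$ children. The level set tree is therefore the Cartesian tree with its single-child vertices suppressed.

\section{Self-similar trees}
\label{SS}

\subsection{Horton-Strahler ordering}
The empty tree has order $0$, and a nonempty tree has the order of its root. If the left and right subtrees of a vertex $t$ have orders $L_t$ and $R_t$, then $t$ has order
\be
\label{HS}
\max(L_t,R_t)+{\bf 1}\{L_t=R_t\}.
\ee
We call $(L_t,R_t)$ the {\it label} of $t$. Leaves receive order $1$, and a single-child vertex inherits the order of its child, so \eqref{HS} gives the usual Horton-Strahler orders on the level set tree. The order of the whole tree is denoted by $\Omega$.

A {\it branch} is a maximal connected set of vertices of equal order. A branch of order $r$ is a path from its {\it initial} vertex, the one nearest the root, to its {\it terminal} vertex, the only one labeled $(r-1,r-1)$. The number of such branches, in either tree, is thus
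\be
\label{Nr}
N_r=\#\{t:\ L_t=R_t=r-1\}.
\ee

\subsection{Tokunaga indexing}
For $1\le i<j$, a branch of order $i$ is a {\it side branch} of a branch of order $j$ if it joins the latter at a non-terminal vertex. Such junctions are exactly the vertices labeled $(i,j)$ or $(j,i)$. Their total number and the {\it Tokunaga index} are
\be
\label{Nij}
N_{ij}=\#\{t:\ \{L_t,R_t\}=\{i,j\}\},\qquad T_{ij}=\frac{N_{ij}}{N_j}.
\ee
For example, the series $4,1,6,3,7,5,2,8$ has the labels
\[(0,0),\ (1,2),\ (0,0),\ (1,1),\ (0,0),\ (1,0),\ (2,1),\ (0,0),\]
so $N_1=4$, $N_2=1$ and $N_{12}=2$.

\subsection{Basins and complete branches}
Put $\cT_0=\{1,\dots,N\}$, and let $\cT_{r+1}$ be the set of interior local minima of the series $(X_t)_{t\in\cT_r}$. The points of $\cT_j$ cut the remaining times into intervals called {\it basins of order $j$}. For $1\le j\le\Omega$, each basin contains exactly one branch of order $j$ (Lemma~\ref{basins} below). Following \cite{ZK12}, we call a basin and its branch {\it complete} if the basin is bounded by two points of $\cT_j$. Only the leftmost and rightmost ones are incomplete.

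\section{Main results}
\label{main}

A {\it symmetric homogeneous Markov chain} (SHMC) is a real sequence $X_k$, $k\in\mathbb{Z}$, whose increments are independent and identically distributed (i.i.d.) with a symmetric atomless law. This covers the transition densities $K(x)=K(-x)$ of \cite{ZK12}. No moments are assumed. The values of an SHMC are almost surely (a.s.) distinct.

\begin{thm}[{\bf Horton and Tokunaga self-similarity} \cite{ZK12}]
\label{T1}
For an SHMC, the level set tree of $X_1,\dots,X_N$ has the following properties.
\begin{itemize}
\item[(a)] For every $r\ge1$, $N_r\sim N\,4^{-r}$ a.s. as $N\to\infty$. In particular, $\Omega\to\infty$ a.s.
\item[(b)] For all $i,k\ge1$, the index computed over the entire tree satisfies $T_{i(i+k)}\to2^{k-1}$ a.s. as $N\to\infty$.
\item[(c)] For all $i,k\ge1$, the numbers of order-$i$ side branches of the complete branches of order $i+k$, read from left to right, are the initial terms of an i.i.d. sequence $\tau^1_{i(i+k)},\tau^2_{i(i+k)},\dots$ that does not depend on $N$, and
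\[{\sf E}\left[\tau^1_{i(i+k)}\right]=2^{k-1}.\]
\end{itemize}
That is, the tree obeys the strong Horton law with $R_B=4$ and is Tokunaga self-similar, $T_k=a\,c^{k-1}$, with $(a,c)=(1,2)$.
\end{thm}

{\bf Remark.} Part (c) spells out the sense in which the counts are i.i.d. in \cite{ZK12}: the length $N$ only decides how many terms of the sequence are seen. One cannot also condition on a branch fitting into a given window. For $N=11$, say, a complete branch of order $2$ has no room for side branches.

\medskip
The same counting identifies the subtree that descends from the initial vertex of a complete branch, in agreement with \cite[Sect.~7]{KZ20}. It also gives the Horton law for the average number $M_j$ of leaves descending from a branch of order $j$. This is not used in the proof of Theorem~\ref{T1}.

\begin{cor}
\label{C1}
In the level set tree, the subtree of the $m$-th complete branch of order $j$, with left and right disregarded, is a critical binary Galton-Watson tree conditioned to have order $j$. Moreover, $M_j\to(4^j+2)/6$ a.s. as $N\to\infty$.
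\end{cor}

\section{Proofs}
\label{proofs}

We use three classical facts.
\begin{itemize}
\item[(i)] A random walk with symmetric, not identically zero, steps has lower limit $-\infty$ a.s. \cite[Sect.~XII.2]{Feller}.
\item[(ii)] The averages of a bounded measurable function over the shifts of an i.i.d. sequence converge a.s. to its expectation (the ergodic theorem \cite{Durrett}).
\item[(iii)] The averages of nonnegative i.i.d. variables converge a.s. to their mean, finite or not (the strong law \cite{Durrett}).
\end{itemize}

\subsection{Horton and Tokunaga laws}

\begin{lem}
\label{freq}
There is a probability distribution $(p_i)_{i\ge0}$ such that, for each set $F$ of labels,
\[\frac1n\,\#\{t\le n:\ (L_t,R_t)\in F\}\ \longrightarrow\sum_{(i,j)\in F}p_i\,p_j\quad\text{a.s. as }n\to\infty.\]
Here the labels are computed from $X_1,\dots,X_N$, and the convergence is uniform in $N\ge n$.
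\end{lem}

\noindent{\bf Proof of Lemma~\ref{freq}:}
Define $A_t^*$ and $B_t^*$ like $A_t$ and $B_t$, but for the two-sided chain. They are finite by (i), so they yield labels $(L_t^*,R_t^*)$. The sequences $(X_k-X_0)_{k\ge1}$ and $(X_{-k}-X_0)_{k\ge1}$ are independent and, by symmetry, have the same law. The order $R_0^*$ is a function of the first, and $L_0^*$ is the same function of the second, since reflecting a tree does not change its order. Thus $L_0^*$ and $R_0^*$ are independent with a common distribution $(p_i)$, and (ii) proves the claim for the starred labels.

It remains to compare the two labelings. Fix $\ell$ and put $D_t=\max(|A_t^*|,|B_t^*|)$. If $\ell<t\le n-\ell$ and $D_t\le\ell$, then $A_t=A_t^*$ and $B_t=B_t^*$. So, whatever $N\ge n$ is, the labelings differ at no more than $2\ell+\#\{t\le n:D_t>\ell\}$ of the times $t\le n$. By (ii), this bound divided by $n$ tends to ${\sf P}(D_0>\ell)$, which tends to $0$ as $\ell\to\infty$.
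\qed

\vspace{.4cm}
\noindent{\bf Proof of Theorem~\ref{T1}(a),(b):}
Fix $r\ge1$. The vertices of order at least $r$, if there are any, form a tree. Its leaves are the $N_r$ vertices labeled $(r-1,r-1)$, and its two-child vertices are those with $L_t,R_t\ge r$. A tree with at most two children per vertex has one more leaf than it has two-child vertices. Hence, in all cases,
\be
\label{count}
0\ \le\ N_r-\#\{t:\ L_t,R_t\ge r\}\ \le\ 1.
\ee
Write $q_r=\sum_{i\ge r}p_i$. Dividing \eqref{count} by $N$ and applying Lemma~\ref{freq} with $n=N$ gives $p_{r-1}^2=q_r^2$. Therefore $q_{r-1}=p_{r-1}+q_r=2q_r$. Since $q_0=1$,
\be
\label{geom}
q_r=2^{-r},\qquad p_r=2^{-r-1},\qquad r\ge0.
\ee
By \eqref{Nr}, \eqref{Nij} and Lemma~\ref{freq}, almost surely
\[\frac{N_r}{N}\to p_{r-1}^2=4^{-r},\qquad
T_{ij}\to\frac{2\,p_i\,p_j}{p_{j-1}^2}=2^{j-i-1}.\]
Each $N_r$ is eventually positive, so $\Omega\to\infty$.
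\qed

\subsection{Individual branches}

The next lemma is deterministic.

\begin{lem}
\label{basins}
(a) $\cT_r=\{t:L_t,R_t\ge r\}$ for all $r\ge0$.

(b) For $1\le j\le\Omega$, each basin of order $j$ contains exactly one branch of order $j$, together with its descendants.

(c) For a complete basin, the subtree of this branch is determined by the increments of $X$ between the two points of $\cT_j$ that bound the basin.
\end{lem}

\noindent{\bf Proof of Lemma~\ref{basins}:}
(a) Put $V_r=\{t:L_t,R_t\ge r\}$. A subtree has order greater than $r$ if and only if it meets $V_r$. Indeed, a vertex of $V_r$ has order greater than $r$ by \eqref{HS}, and conversely the terminal vertex of a branch of order greater than $r$ lies in $V_r$.

Let $s<t$ be consecutive points of $V_r$. The minimum of $X$ on $[s,t]$ is attained at $s$ or $t$. Otherwise its position $u$ would have $s\in A_u$ and $t\in B_u$, and so $u\in V_{r+1}\subset V_r$. Consequently $B_s$ meets $V_r$ exactly when $X_t>X_s$. If $s$ is the last point of $V_r$, then $B_s$ misses $V_r$. Thus, for $s\in V_r$,
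\be
\label{neighbor}
R_s>r\iff s\text{ has a higher right neighbor in }V_r,
\ee
and likewise for $L_s$ and the left neighbor. So $V_{r+1}$ is the set of interior local minima of $(X_t)_{t\in V_r}$. As $V_0=\cT_0$, this proves (a).

(b) A subtree of order $j$ occupies an interval of times that misses $\cT_j$, so it lies within one basin. By \eqref{neighbor} and its mirror image, the terminal vertices of order $j$ are the local maxima of $(X_t)_{t\in\cT_{j-1}}$, boundary maxima included. These alternate with the points of $\cT_j$, a maximum coming first and last. So each basin contains exactly one.

(c) Let $s<t$ bound the basin, and suppose that $X_s>X_t$; the other case is symmetric. Then $B_s$ ends before $t$, and $R_s=j$ by \eqref{neighbor}. Since $s$ has order greater than $j$, the root of the subtree on $B_s$ is the initial vertex of the basin's branch. This subtree is determined by the increments between $s$ and $t$.
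\qed

\vspace{.4cm}
\noindent{\bf Proof of Theorem~\ref{T1}(c):}
Appending terms to a series only appends points to its list of interior local minima. By induction on $r$, the sets $\cT_r$ for the various $N$ are therefore initial segments of one list $t_1<t_2<\cdots$. This list is infinite by Theorem~\ref{T1}(a), \eqref{count} and Lemma~\ref{basins}(a). Call the vector of increments of $X$ between $t_m$ and $t_{m+1}$ the $m$-th {\it block of order $r$}.

{\it Independence.} We show that the blocks of each order are i.i.d. For $r=0$ they are the increments themselves. Assume the claim for $r$, and call a block rising or falling according to the sign of its sum. The minima of order $r+1$ are the places where a falling block is followed by a rising one. They exist, so both types have positive probability. A block of order $r+1$ thus consists of a maximal run of rising blocks and the next maximal run of falling blocks. After the first such minimum, the run lengths are independent geometric variables, with one parameter for each type. Given the types, the blocks are independent, each having the law of a block conditioned on its type. Hence the successive pairs of runs are i.i.d., which is the claim for $r+1$.

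Fix $i<j$. By Lemma~\ref{basins}(c), the count $\tau^m_{ij}$ for the $m$-th complete branch of order $j$ is a fixed function of the $m$-th block of order $j$. So these counts are i.i.d. and do not depend on $N$.

{\it Mean.} Let $t_1<t_2<\cdots$ be the list of order $j$. Take $n=t_m$, and take $N$ so large that $t_m\in\cT_j$. By Lemma~\ref{basins}(a), exactly $m$ of the times $t\le n$ have $L_t,R_t\ge j$. By Lemma~\ref{basins}(b), the number with $\{L_t,R_t\}=\{i,j\}$ is $\tau_{ij}^1+\dots+\tau_{ij}^{m-1}$, plus at most $t_1$ from the leftmost basin. Lemma~\ref{freq} and \eqref{geom} now give, almost surely,
\be
\label{mean}
\frac{m}{t_m}\to q_j^2=4^{-j},\qquad
\frac{\tau_{ij}^1+\dots+\tau_{ij}^{m-1}}{m}\to\frac{2\,p_i\,p_j}{q_j^2}=2^{j-i-1}.
\ee
By (iii), the last limit is ${\sf E}[\tau^1_{ij}]$.
\qed

\subsection{Shapes and magnitudes}

\noindent{\bf Proof of Corollary~\ref{C1}:}
The {\it shape} of a subtree is obtained by suppressing its single-child vertices and forgetting left and right. Shapes are unchanged by reflection, so Lemma~\ref{freq} and its proof hold with shapes in place of orders and some distribution $\pi$ in place of $(p_i)$. By \eqref{geom}, $\nu=2\pi$ is a probability distribution on nonempty shapes, and it gives mass $2^{-j}$ to order $j$.

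Count the vertices of the level set tree whose subtree has shape $\gamma$. Each of them, except possibly the root, is a child of a branch point, so their frequency is $2\pi(\gamma)q_1=\pi(\gamma)$. Counted directly, the frequency is $p_0^2=1/4$ if $\gamma$ is a single leaf, and $(2-\delta_{\alpha\beta})\pi(\alpha)\pi(\beta)$ if $\gamma$ is formed by joining shapes $\alpha$ and $\beta$. Thus $\nu(\gamma)=1/2$ in the first case, and $\nu(\gamma)=\frac12(2-\delta_{\alpha\beta})\nu(\alpha)\nu(\beta)$ in the second. This recursion defines the critical binary Galton-Watson law.

Let $\gamma$ have order $j$. A non-root vertex of the level set tree with subtree $\gamma$ is initial exactly when its sibling has order at least $j$. The proportion of order-$j$ branches with subtree $\gamma$ therefore tends to $2\pi(\gamma)q_j/4^{-j}=2^j\nu(\gamma)$. All but at most two of these branches are complete, and the subtrees of the complete ones are i.i.d., being functions of the blocks. By (iii), their law is $\nu$ conditioned on order $j$.

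Let $\mu_j$ be the mean number of leaves under this law. Since $|\cT_j|\sim4^{-j}N$ and $t_m\sim4^jm$ by \eqref{mean}, the two incomplete basins contain $o(N)$ times. Hence $M_j\to\mu_j$ by (iii). In a Galton-Watson tree, the subtrees attached to the root branch are, given their orders, Galton-Watson trees conditioned on those orders. With Theorem~\ref{T1}(c), this gives $\mu_1=1$ and
\[\mu_j=2\mu_{j-1}+\sum_{i=1}^{j-1}2^{j-i-1}\mu_i,\qquad j\ge2,\]
whose solution is $\mu_j=(4^j+2)/6$.
\qed

\section{Discussion}
\label{discussion}

The constants in Theorem~\ref{T1} come from two facts. The count \eqref{count} holds in every binary tree. The product form in Lemma~\ref{freq} expresses that, seen from a fixed time, the past and the future of the chain are independent and alike. Together they leave only one possible distribution of orders, which explains why the transition kernel plays no role.

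Part of the argument survives without independence. Suppose that a series has stationary ergodic increments, distinct values, and finite intervals $A_t^*$ and $B_t^*$. The proof of Lemma~\ref{freq} then gives
\[T_{ij}\ \longrightarrow\ \frac{{\sf P}\left(\{L_0^*,R_0^*\}=\{i,j\}\right)}{{\sf P}\left(L_0^*=R_0^*=j-1\right)}\quad\text{a.s.},\]
whenever the denominator is positive. For such a series, the Tokunaga law is a statement about the joint distribution of two integers. This may help in studying the fractional Brownian motions considered in \cite[Conjecture~1]{ZK12}, about which we make no claim here.

\end{document}
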